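\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{constr}[thm]{Construction}
\newtheorem{prob}[thm]{Problem}
\newtheorem{defi}[thm]{Definition}

\begin{document}

\title{The average edge-degree of diameter-2-critical graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  A graph of diameter 2 is diameter-2-critical if none of its proper spanning
  subgraphs has diameter 2. Caccetta and H\"aggkvist conjectured that such a
  graph on $n$ vertices has average edge-degree at most $n$. Loh and Ma refuted
  this, and showed that the true maximum lies between $(\frac{10}{9}-o(1))n$ and
  $(\frac65-c)n$ for large $n$, where $c>0$ is a small constant.

  We close this gap by proving that the maximum is $\frac{10}{9}n+O(1)$. The
  proof is elementary, and gives the upper bound $\frac{10}{9}n+72$ for every $n$.
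\end{abstract}

\section{Introduction}

The \emph{distance} between two vertices is the least number of edges in a path
joining them, and the \emph{diameter} of a graph is the largest distance that
occurs in it. A graph $G$ is \emph{diameter-$k$-critical} if it has diameter $k$,
while $G-e$ has diameter greater than $k$ for each edge $e$.

Much of the work on these graphs was driven by the Murty-Simon conjecture (see
\cite{CH}), which says that the balanced complete bipartite graph has more edges
than any other diameter-2-critical graph of the same order. After estimates by
Plesn\'ik \cite{Pl}, Caccetta-H\"aggkvist \cite{CH} and Fan \cite{Fan}, it was
proved for very large graphs by F\"uredi \cite{Fu}. A proof for all orders was
recently given by Das and Fox \cite{DF}.

This paper concerns the corresponding question for the squares of the degrees.
The \emph{edge-degree} of an edge $uv$ is $d_u+d_v$, so a graph with $n$ vertices
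and $m$ edges has average edge-degree
\[
  \overline{d(e)}=\frac1m\sum_{v}d_v^2 .
\]
In 1979, Caccetta and H\"aggkvist \cite{CH} proved that
$\overline{d(e)}\le\frac65n$ in every diameter-2-critical graph. They conjectured
that $\overline{d(e)}\le n$, which would give $m\le n^2/4$ by convexity. Loh and
Ma \cite{LM} established this inequality for diameter-$k$-critical graphs with
$k\ge3$, where it is asymptotically tight. For diameter 2, however, they
constructed graphs with $\overline{d(e)}\ge(\frac{10}9-o(1))n$. They also lowered
the upper bound to $(\frac65-c)n$ for large $n$, with a small absolute constant
$c>0$. This left the following problem, which was raised again by Wang, Zhang and
Zhu \cite{WZZ}.

\begin{prob}
  \label{prob:main}
  (Loh-Ma \cite{LM}) Determine the asymptotically best constant $\lambda$ for
  which diameter-2-critical graphs satisfy $\overline{d(e)}\le\lambda n$.
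\end{prob}

To our knowledge, neither bound of Loh and Ma has been improved. Our main result
solves Problem \ref{prob:main}: the constant is $\frac{10}9$.

\begin{thm}
  \label{thm:upper}
  Every diameter-2-critical graph on $n$ vertices satisfies
  \[
    \overline{d(e)}\le\frac{10}{9}n+72 .
  \]
\end{thm}

A small change to the Loh-Ma construction shows that only the additive constant
can be improved.

\begin{thm}
  \label{thm:lower}
  For every $n\ge5$, there is a diameter-2-critical graph on $n$ vertices with
  $\overline{d(e)}\ge\frac{10}{9}n-O(1)$.
\end{thm}

As in \cite{CH,Fu,LM}, we work with pairs of vertices joined by a unique path of
length at most 2, and like F\"uredi we use the fact that such vertices have
almost disjoint neighborhoods. We take a fractional matching of these pairs whose
size $b$ also serves as a degree threshold, and bound the total amount by which
degrees exceed $b$. This bound would give Theorem \ref{thm:upper} at once, were
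it not for a set of exceptional edges. We then show that these edges force other
degrees away from their extremal values, by enough to cancel their contribution.
Switching along a matching is also central to the proof of Das and Fox \cite{DF},
although their matching consists of edges of the graph itself, and we do not use
their theorem.

The next section proves Theorem \ref{thm:lower}. Section \ref{sec:packing} builds
the matching and an associated vertex partition, and Section \ref{sec:upper} uses
them to prove Theorem \ref{thm:upper}. We write $N(v)$ for the neighborhood of
$v$, and $\deg_S(v)$ for $|N(v)\cap S|$. Degrees, neighbors and adjacency always
refer to $G$, even when auxiliary graphs are present.

\section{A diameter-2-critical construction}

In this section, we prove Theorem \ref{thm:lower}. The three large parts below
are those of Loh and Ma \cite{LM}. They keep the diameter at 2 by means of a
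sparse random graph, which we replace by two extra vertices.

\begin{constr}
  \label{constr:main}
  Let $k,r\ge1$. Take an independent set $V_1$ of size $k$, a clique $V_2$ of
  size $k$, and an independent set $V_3$ of size $r$. Join $V_1$ to $V_2$ by a
  perfect matching, and join $V_2$ to $V_3$ completely. Add two adjacent vertices
  $p$ and $p'$, with $p$ joined to all of $V_1$ and $p'$ to all of $V_3$. The
  resulting graph is diameter-2-critical.
\end{constr}

\begin{proof}
  A vertex of $V_1$ reaches $V_2\cup V_3$ through its partner in $V_2$, and
  $V_1\cup\{p'\}$ through $p$. Any two vertices of $V_3\cup\{p\}$ have the common
  neighbor $p'$. A vertex of $V_2$ reaches $p$ through $V_1$, and $p'$ through
  $V_3$. So the diameter is 2.

  The matching edges and the edges at $p$ or $p'$ lie in no triangle, so deleting
  one of them puts its own endpoints at distance more than 2. Every other edge
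  has the form $xy$ with $x\in V_2$ and $y\in V_2\cup V_3$. If $x'\in V_1$ is the
  partner of $x$, then $x'xy$ is the only path of length at most 2 from $x'$ to
  $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
  Use Construction \ref{constr:main} with $k=\lfloor(n-2)/3\rfloor$ and
  $r=n-2-2k$. Each $V_i$ has $n/3+O(1)$ vertices, and the degrees in
  $V_1,V_2,V_3$ are $2$, $k+r$ and $k+1$, respectively. Hence
  $\sum d_v^2=\frac5{27}n^3+O(n^2)$ and $m=\frac16n^2+O(n)$, and the ratio is
  $\frac{10}9n+O(1)$.
\end{proof}

\section{Packing critical pairs}
\label{sec:packing}

From now on, $G$ is a diameter-2-critical graph with $n$ vertices and $m$ edges.

\begin{defi}
  A pair of distinct vertices is \emph{critical} if exactly one path of length at
  most 2 joins them, and that path is then a \emph{critical path}. Let $K$ be the
  graph on $V(G)$ whose edges are the critical pairs. A \emph{packing} is a
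  subgraph of $K$ in which every component is a single edge or an odd cycle.
\end{defi}

The two vertices of a critical pair have at most one common neighbor. Moreover,
every edge $e$ of $G$ lies on a critical path. Indeed, deleting $e$ destroys all
paths of length at most 2 between some two vertices, and distinct such paths are
edge-disjoint.

The next lemma applies the standard alternating forest argument of matching
theory (see \cite{Ed,LP}) to a suitable set of high-degree vertices.

\begin{lem}
  \label{lem:partition}
  There are a set $X\subseteq V(G)$, a packing $M$, and a partition
  $V(G)=A\cup P\cup R\cup C$ such that the following hold with $b:=|V(M)|/2$.
  \begin{description}
    \item[(a)] We have $d_v>b-1$ for $v\in X$, and $d_v\le b$ for $v\notin X$.
    \item[(b)] Each $z\in A$ lies in a single-edge component $zz^*$ of $M$, with
      $z^*\in P$. The other components of $M$ cover exactly $R$.
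    \item[(c)] The set $X$ contains all of $P$, at least half of $R$, and none of
      $C$.
    \item[(d)] If $\{y,v\}$ is critical and $y\in P$, then $v\in A$.
  \end{description}
\end{lem}

\begin{proof}
  For a vertex set $S$, let $K_S$ consist of the edges of $K$ with at least one
  end in $S$, and let $2b(S)$ be the largest number of vertices of a packing in
  $K_S$. Then $b(S\cup\{v\})\le b(S)+1$. Indeed, we can remove $v$ from a packing
  by discarding its single edge, or by replacing its odd cycle with a perfect
  matching of the other vertices of that cycle.

  List the vertices as $v_1,\ldots,v_n$ in nonincreasing order of degree, and let
  $X_k=\{v_1,\ldots,v_k\}$. Take the least $k\ge0$ such that $k=n$ or
  $d_{v_{k+1}}\le b(X_k)$, and put $X=X_k$ and $b=b(X)$. As $b(\emptyset)=0$, we
  have $k\ge1$ and $d_{v_k}>b(X_{k-1})\ge b-1$. This gives (a).

  Among the packings in $K_X$ with $2b$ vertices, let $M$ cover as much of $X$ as
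  possible. Let $U$ and $C$ be the sets of uncovered vertices inside and outside
  $X$, respectively. We grow a forest rooted at $U$, starting from $P=U$ and
  $A=\emptyset$. Whenever $M$ has a single-edge component $zz^*$ outside
  $A\cup P$ with $yz\in E(K_X)$ for some $y\in P$, we add $z$ to $A$ as a child
  of $y$, and $z^*$ to $P$ as the only child of $z$. When this stops, let $R$ be
  the set of covered vertices outside $A\cup P$. Then (b) holds.

  For $y\in P$, exchange edges along the forest path from its root to $y$. This
  gives a packing $M_y$ in $K_X$ with $2b$ vertices which misses $y$, and covers
  the root instead if $y\notin U$. By the choice of $M$, we must have $y\in X$.
  Also, $X$ meets every edge of $M$, so it contains at least half of each
  component. This proves (c).

  Finally, suppose that $\{y,v\}$ is critical with $y\in P$ and $v\notin A$.
  Since $y\in X$, we have $yv\in E(K_X)$. Since the forest cannot be extended,
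  there are four possibilities.
  \begin{itemize}
    \item If $v\in C$, add $yv$ to $M_y$.
    \item If $v$ is on an odd cycle of $M$, add $yv$ to $M_y$, and replace the
      cycle by a perfect matching of its other vertices.
    \item If $v\in P$ is in a different tree from $y$, exchange along both root
      paths and add $yv$.
    \item If $v\in P$ is in the same tree as $y$, then their last common ancestor
      $w$ is in $P$, and $yv$ closes an odd cycle through $w$. In $M_w$, the
      other vertices of this cycle are matched among themselves. Replace those
      edges by the cycle.
  \end{itemize}
  Each case gives a packing in $K_X$ with more than $2b$ vertices, a
  contradiction.
\end{proof}

We fix these objects for the rest of the paper. Write $a=|A|$ and
$U=P\setminus\{z^*:z\in A\}$, so that
\begin{equation}
  \label{eq:sizes}
  b=a+\frac{|R|}2,\qquad n-2b=|C|+|U|,\qquad n-b=|C|+|P|+\frac{|R|}2 .
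\end{equation}

\begin{lem}
  \label{lem:half}
  Let $\varepsilon_v$ be the number of edges of $M$ with both ends in $N(v)$.
  Then $\sum_v\varepsilon_v\le n$. If $Z$ is the vertex set of a union of
  components of $M$, then $\deg_Z(v)\le|Z|/2+\varepsilon_v$ for every $v$.
\end{lem}

\begin{proof}
  The packing has at most $n$ edges, and the ends of each have at most one common
  neighbor. For the second claim, note that any $s$ vertices in a component of
  order $j$ span at least $s-j/2$ of its edges.
\end{proof}

Define
\[
  h_v=\max\{d_v-b,0\},\qquad g_v=n-b-d_v+\varepsilon_v,\qquad
  D=b|U|+\sum_{v\in C}d_v .
\]
Lemma \ref{lem:half} with $Z=V(M)$ shows that $g_v\ge0$ for all $v$. Since the
degrees in $C$ are at most $b$, we also have
\begin{equation}
  \label{eq:D}
  0\le D\le b(n-2b).
\end{equation}

\section{The sharp Caccetta-H\"aggkvist upper bound}
\label{sec:upper}

In this section, we prove Theorem \ref{thm:upper}. We first show that $\sum h_v$
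is essentially at most $D$ plus the number of exceptional edges, and then we
control the effect of those edges.

\subsection{Charging edges to representatives}

Every edge of $G[P]$ lies on a critical path. By Lemma \ref{lem:partition}(d),
this path has the form $zxy$, where $xy$ is the given edge and $z\in A$. Choose
one such path, orient the edge as $x\to y$, and give it the \emph{label} $z$.
Thus
\begin{equation}
  \label{eq:label}
  \text{if $x\to y$ has label $z$, then $z\notin N(y)$ and
  $N(z)\cap N(y)=\{x\}$.}
\end{equation}
In particular, an edge is determined by its head and its label. Let
$L(y)\subseteq A$ be the set of labels of the edges entering $y$. It is disjoint
from $N(y)$, and its size is the in-degree of $y$.

Next, we give some vertices $z\in A$ distinct \emph{representatives} $r(z)$. If
$z\in X$, put $r(z)=z$. Then go through $A\setminus X$ in any order, and let
$r(z)$ be a neighbor of $z$ in $P$ which is not yet a representative, if one
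exists. Let $J$ be the set of vertices of $P$ which are never chosen. All
representatives lie in $X$, and every vertex of $A$ with a neighbor in $J$ has a
representative.

\begin{defi}
  Let $x\to y$ be an edge with $x\in J$ and label $z'$. It is \emph{blocked} if
  $y=z^*$ for some $z\in A$ adjacent to $r(z')$, and \emph{free} otherwise. A
  blocked edge $x\to z^*$ is \emph{bad} if $z\in L(x)$.
\end{defi}

For each $x\in J$, we \emph{mark} $\lfloor h_x\rfloor$ of the bad edges leaving
$x$, or all of them if there are fewer. Let $t_x\le h_x$ be the number of marked
edges leaving $x$, and let $T=\sum_{x\in J}t_x$.

\begin{lem}
  \label{lem:excess}
  $\sum_v h_v\le D+T+4n$.
\end{lem}

\begin{proof}
  A vertex with $h_v>0$ lies in $X$, so it is in $J$, is a representative, or is
  in $R$. We treat these three kinds in turn.

  Let $x\in J$, and let $f(x)$ be the number of free edges leaving $x$. The
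  blocked edges $x\to z^*$ which are not bad correspond to distinct vertices
  $z\in A\setminus L(x)$, at most $\varepsilon_x$ of which are adjacent to $x$.
  Their number is therefore at most $a-|L(x)|-\deg_A(x)+\varepsilon_x$. It
  follows that $\deg_{A\cup P}(x)$ is at most $a+\varepsilon_x+f(x)$ plus the
  number of bad edges leaving $x$. Also $\deg_R(x)\le|R|/2+\varepsilon_x$. Either
  all bad edges leaving $x$ are marked, or $t_x>h_x-1$, and in both cases
  \begin{equation}
    \label{eq:hJ}
    h_x\le\deg_C(x)+f(x)+t_x+2\varepsilon_x+1 .
  \end{equation}

  Now let $w=r(z')$, and let $Y_w\subseteq P$ be the set of heads of the free
  edges with label $z'$. The vertex $w$ is either $z'$ itself, or a neighbor of
  $z'$ outside $J$. So \eqref{eq:label} shows that $Y_w\cap N(w)=\emptyset$. By
  the definition of a free edge, $N(w)\cup Y_w$ contains a pair $\{z,z^*\}$ with
  $z\in A$ only if $N(w)$ already does. Hence
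  $\deg_{A\cup P}(w)+|Y_w|\le a+|U|+\varepsilon_w$. As $w\in X$, we have
  $h_w\le d_w-b+1$, and bounding $\deg_R(w)$ as before gives
  \begin{equation}
    \label{eq:hrep}
    h_w\le\deg_C(w)+|U|-|Y_w|+2\varepsilon_w+1 .
  \end{equation}

  Lastly, for $v\in R$, Lemma \ref{lem:half} with $Z=V(M)$ gives
  \begin{equation}
    \label{eq:hR}
    h_v\le\deg_C(v)+\deg_U(v)+\varepsilon_v ,
  \end{equation}
  and with $Z=R$ it gives
  $\sum_{v\in R}\deg_U(v)=\sum_{u\in U}\deg_R(u)\le|U||R|/2+n$.

  Add up \eqref{eq:hJ}--\eqref{eq:hR}. Both $\sum f(x)$ and $\sum|Y_w|$ count the
  free edges, so they cancel. The terms $\deg_C$ total at most
  $\sum_{v\in C}d_v$. There are at most $a$ representatives, so the multiples of
  $|U|$ total at most $(a+|R|/2)|U|=b|U|$. The remaining terms total at most
  $T+4n$.
\end{proof}

\subsection{Paying for the marked edges}

For $z\in A$, let $\tau_z$ be the number of marked edges entering $z^*$, and let
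$\ell_z=\deg_P(z)$. Note that $\tau_z\le|L(z^*)|\le a$ and $\sum_z\tau_z=T$.

\begin{lem}
  \label{lem:local}
  For every $z\in A$, we have $\tau_z+\deg_J(z)\le\ell_z$. Every marked edge
  $x\to z^*$ satisfies
  \[
    g_x\ge\ell_z-\deg_A(x)-1\qquad\text{and}\qquad g_x\ge d_z+\tau_z-b-2 .
  \]
\end{lem}

\begin{proof}
  Let the marked edges entering $z^*$ be $x_i\to z^*$, with distinct labels
  $z_i$, for $1\le i\le\tau_z$. As $z\in L(x_i)$, the vertices $z$ and $x_i$ have
  exactly one common neighbor, and it lies in $P$. Since $z_i\in A$ is adjacent
  to $x_i$, it follows that $z_i\notin N(z)$. On the other hand, $r(z_i)\in N(z)$
  because the edge is blocked. So $r(z_i)\ne z_i$, and the $r(z_i)$ are distinct
  neighbors of $z$ in $P\setminus J$. This proves the first claim.

  Since $x_i$ has only one neighbor in $N(z)$, we have
  $\deg_P(x_i)\le|P|-\ell_z+1$. By Lemma \ref{lem:half},
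  \[
    d_{x_i}\le|C|+\frac{|R|}2+\varepsilon_{x_i}+\deg_A(x_i)+|P|-\ell_z+1,
  \]
  and \eqref{eq:sizes} turns this into the first bound on $g_{x_i}$.

  If $x_i$ is adjacent to $z_j$, then it is a common neighbor of $z_j$ and $z^*$,
  so $i=j$ by \eqref{eq:label}. Thus $x_i$ has only two neighbors in the disjoint
  union $N(z)\cup\{z_1,\ldots,z_{\tau_z}\}$. Hence $d_{x_i}\le n-d_z-\tau_z+2$,
  which gives the second bound.
\end{proof}

From here on, we write
\[
  q=\frac n9,\qquad \varphi(t)=t(5q-t),\qquad
  \varphi_v=\varphi(\min\{d_v,b\}).
\]
The following elementary inequality lets us use the better of the two bounds in
Lemma \ref{lem:local}.

\begin{lem}
  \label{lem:calc}
  Let $0\le b\le4q$ and $0\le\tau\le\ell\le d$, and put
  $s=\min\{4q-\ell,\ 3q+b-d-\tau\}$. Then
  \[
    \tau s+q\ell\le\varphi(\min\{d,b\})+(b-3q)^2+q\max\{d+b-9q,0\}.
  \]
\end{lem}

\begin{proof}
  By homogeneity, we may take $q=1$. Let $u=\max\{b-d,0\}$. If $s\le0$, the left
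  side is at most $d$. If $s>0$, then $\ell\le4-s$ and $\tau\le3+u-s$ give
  $\tau s+\ell\le4+s(2+u-s)\le4+(1+u/2)^2$. So in all cases
  \begin{equation}
    \label{eq:calc}
    \tau s+\ell\le\max\{d,\ 5+u+u^2/4\}.
  \end{equation}
  If $d\ge b$, then $u=0$ and $\varphi(b)+(b-3)^2=9-b\ge5$. The right side in the
  lemma equals $\max\{d,9-b\}$, and \eqref{eq:calc} suffices.

  Suppose then that $d<b$, so that $\ell\le d<4$. If $d\le5/2$, we have
  $\tau s+\ell\le\ell(4-\ell)+\ell=\varphi(\ell)\le\varphi(d)$. Otherwise write
  $d=5/2+\delta$, where $0\le\delta\le3/2-u$. By \eqref{eq:calc}, it is enough to
  show that
  \[
    \varphi(d)+(b-3)^2-\Big(5+u+\frac{u^2}4\Big)
    =\frac32-2u+\frac34u^2+\delta(2u-1)
  \]
  is nonnegative. This expression is linear in $\delta$. At $\delta=0$ it is
  positive, since the quadratic in $u$ has negative discriminant. At
  $\delta=3/2-u$ it equals $u(2-5u/4)$, which is nonnegative as $u\le3/2$.
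\end{proof}

The net contribution of the marked edges to our final estimate will be
\[
  \Gamma:=\sum_{x\in J}(4q-g_x)t_x .
\]

\begin{lem}
  \label{lem:Gamma}
  If $b\le q$, then $\Gamma\le\sum_{z\in A}\varphi_z$. If $b\le4q$, then
  \[
    \Gamma\le\sum_{z\in A}\varphi_z+b(b-3q)^2+\frac{11}{18}n^2 .
  \]
\end{lem}

\begin{proof}
  We have $\tau_z\le\ell_z\le d_z$ and $\tau_z\le a\le b$. If $b\le q$, it
  follows that $4q\tau_z\le(5q-b)\min\{d_z,b\}\le\varphi_z$. As $g_x\ge0$, this
  proves the first claim.

  For the second, let $s_z=\min\{4q-\ell_z,\ 3q+b-d_z-\tau_z\}$. Say that a
  marked edge $x\to z^*$ has \emph{type 1} if $s_z=4q-\ell_z$, and \emph{type 2}
  otherwise. By Lemma \ref{lem:local},
  \[
    4q-g_x\le
    \begin{cases}
      s_z+2+\deg_A(x)&\text{for type 1},\\
      s_z+2+q&\text{for type 2}.
    \end{cases}
  \]
  Let $t'_x$ be the number of type 1 edges leaving $x\in J$. They correspond to
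  distinct members of $L(x)$, so $t'_x+\deg_A(x)\le a\le4q$. Therefore
  \[
    t'_x\deg_A(x)\le\frac14\big(t'_x+\deg_A(x)\big)^2\le qt'_x+q\deg_A(x).
  \]
  Sum over all marked edges, and use
  $\sum_{x\in J}\deg_A(x)=\sum_{z\in A}\deg_J(z)$. With Lemma \ref{lem:local},
  this gives
  \[
    \Gamma\le\sum_{z\in A}\big(\tau_z(s_z+2+q)+q\deg_J(z)\big)
    \le2T+\sum_{z\in A}(\tau_zs_z+q\ell_z).
  \]
  Since $g_z\ge0$, we have $d_z+b-9q\le\varepsilon_z$. So Lemma \ref{lem:calc}
  bounds each term of the last sum by $\varphi_z+(b-3q)^2+q\varepsilon_z$. The
  claim follows from $a\le b$, $2T\le2a^2\le n^2/2$, and
  $q\sum\varepsilon_z\le n^2/9$.
\end{proof}

\subsection{Combining the estimates}

We can now bound the sum of the squares of the degrees, up to an error of order
$n^2$.

\begin{lem}
  \label{lem:main}
  $\sum_vd_v^2\le\frac{10}9nm+4n^2$.
\end{lem}

\begin{proof}
  Let $\Phi=\sum d_v^2-\frac{10}9nm=\sum d_v(d_v-5q)$. If $b\ge4q$, then
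  $g_v\ge0$ gives $d_v-5q\le\varepsilon_v$, and so $\Phi\le n^2$. We may
  therefore assume that $b<4q$. For every vertex $v$,
  \[
    d_v(d_v-5q)=-\varphi_v+h_v(d_v+b-5q)
    =-\varphi_v+h_v(4q-g_v+\varepsilon_v).
  \]
  We have $\sum h_v\varepsilon_v\le n^2$ and $\sum_v g_vh_v\ge\sum_{x\in J}g_xt_x$.
  Hence Lemma \ref{lem:excess} yields
  \begin{equation}
    \label{eq:Phi}
    \Phi\le-\sum_v\varphi_v+4qD+\Gamma+\frac{25}9n^2 .
  \end{equation}
  By Lemma \ref{lem:partition}, at least $|P|+|R|/2=|U|+b$ vertices of $P\cup R$
  have degree greater than $b-1$, and all degrees in $C$ are at most $b$. Thus
  \[
    \sum_{v\notin A}\varphi_v\ge(5q-b)\sum_{v\notin A}\min\{d_v,b\}
    \ge(5q-b)(D+b^2-n).
  \]
  Substituting into \eqref{eq:Phi}, we obtain
  \[
    \Phi\le\Big[(b-q)D-(5q-b)b^2\Big]+\Big[\Gamma-\sum_{z\in A}\varphi_z\Big]
    +\frac{10}3n^2 .
  \]
  If $b\le q$, both brackets are nonpositive, the second by Lemma
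  \ref{lem:Gamma}. If $b>q$, then by \eqref{eq:D} the first bracket is at most
  \[
    (b-q)b(9q-2b)-(5q-b)b^2=-b(b-3q)^2,
  \]
  while by Lemma \ref{lem:Gamma} the second is at most
  $b(b-3q)^2+\frac{11}{18}n^2$. In both cases $\Phi\le4n^2$.
\end{proof}

The error term in Lemma \ref{lem:main} matters only for sparse graphs, and these
are handled by counting triangles.

\begin{proof}[Proof of Theorem \ref{thm:upper}]
  If $m\ge n^2/18$, divide the inequality of Lemma \ref{lem:main} by $m$. Now
  suppose that $m<n^2/18$. Let $T_i$ be the number of vertex triples which induce
  exactly $i$ edges. Every graph satisfies $\sum d_v^2-nm=3T_3-T_1$, and every
  diameter-2-critical graph satisfies $T_1\ge2T_3$ (see
  \cite[Sections 3 and 4]{LM}). The adjacency eigenvalues $\theta_i$ of $G$ give
  $6T_3=\sum\theta_i^3\le(\sum\theta_i^2)^{3/2}=(2m)^{3/2}$. Therefore
  \[
    \overline{d(e)}\le n+\frac{T_3}m\le n+\frac{\sqrt{2m}}3<\frac{10}9n .
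    \qedhere
  \]
\end{proof}

\medskip

\noindent\textbf{Remark.} We have not optimized the constant 72, and we do not
know whether it can be replaced by 0. Construction \ref{constr:main} with $r=k$
has average edge-degree $\frac{10}9n-\frac{46}9+o(1)$.

\end{document}
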